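\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,a4,indentfirst}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ass}[Thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ham}{H_\Omega}

\begin{document}

\title{A short proof of the existence of $N$-vortex choreographies near the domain boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartsch, Dai and Gebhard proved that a Hamiltonian system of $N$-vortex type in a domain $\Om\subset\C$ has a one-parameter family of choreographies converging to a given compact component $\Ga$ of $\pa\Om$. They also expanded the speed of the vortices and their distance to $\Ga$ in terms of the curvature. We give a short, finite-dimensional proof of the complete theorem. With arc length and harmonic radius as coordinates, the rescaled system agrees to first order in the small parameter with $\dot s_k=1/y_k$, $\dot y_k=0$. The choreographies then come from the implicit function theorem in $\R^{2N}$ and conservation of energy, and the expansions from Taylor's formula.
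\end{abstract}

{\bf MSC 2020:} Primary: 37J46; Secondary: 37N10, 76B47

{\bf Key words:} point vortices; choreography; harmonic radius; continuation of periodic solutions

\section{Introduction}\label{sec:intro}

The positions $z_1,\dots,z_N$ of identical point vortices in a domain $\Om\subset\C$ obey the system
\begin{equation}\label{eq:HS}
  \dot z_k=-i\nabla_{z_k}\ham(z),\qquad k=1,\dots,N, \tag{HS}
\end{equation}
whose Hamiltonian is the Kirchhoff--Routh function \cite{lin}
\[
  \ham(z)=\sum_{j\ne k}G(z_j,z_k)-\sum_{k=1}^Nh(z_k).
\]
The first sum runs over ordered pairs. In fluid dynamics $G$ is a Green function of $\Om$ and $h$ is its Robin function; see \cite{flucher}.

Periodic solutions in general domains have been constructed in several singular limits. Clusters of vortices rotating near a critical point of $h$ appear in \cite{bd,bg}, and tight pairs following a level line of $h$ in \cite{bs}. We are concerned with the solutions found by Bartsch, Dai and Gebhard \cite{bdg}. Here the vortices stay apart and follow one another along a single curve close to a boundary component $\Ga$. More recently, F\'ejoz and Wang \cite{fw} have studied two vortices in a smooth domain by methods for nearly integrable systems. They cover several regimes near the boundary, in one of which the harmonic radius is the small parameter.

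The proof in \cite{bdg}, the only one known to us, takes place in a Sobolev space of loops. It computes the linearization of a nonlinear operator in a singular limit, determines its kernel and the kernel of its adjoint, and carries out a Lyapunov--Schmidt reduction. The expansions require the solution of a further linearized equation.

Our proof needs none of these steps. A single vortex preserves the harmonic radius $\rho=e^{-2\pi h}$, so we use $\rho$ rather than the distance to $\Ga$ as the transversal coordinate. In the resulting equations the curvature drops out at leading order, and also at first order in the small parameter. Hence nondegeneracy is a matter of elementary linear algebra, and there is no correction term to compute. The curvature returns only when $\rho$ is converted into the distance to $\Ga$.

The rescaling of time and of the transversal variable, and the choreographic ansatz, are taken from \cite{bdg}. We close the orbits by Poincar\'e's continuation method, in which a first integral makes one of the periodicity conditions redundant; see \cite[Chapter~III]{poincare} and \cite[\S21]{sm}. An infinite-dimensional counterpart of this redundancy is used in \cite[Lemma~4.3]{bdg}, and Poincar\'e sections have been applied to the stability of other vortex orbits in \cite{go}. No result of these works enters the proof. We only use calculus, the implicit function theorem, and the fact that a $\cC^1$ vector field has a $\cC^1$ flow.

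Section~\ref{sec:results} contains the hypotheses and the theorem. In Section~\ref{sec:prelim} we introduce the coordinates and the scaled system, and in Section~\ref{sec:proof} we prove the theorem.

\section{Statement of results}\label{sec:results}

Let $\Om\subset\C$ be a domain, possibly unbounded, and let $N\ge1$. Let $\Ga$ be a compact connected component of $\pa\Om$ of class $\cC^3$, with length $L$ and exterior unit normal $\nu$. We fix an $L$-periodic arc-length parametrization $\ga:\R\to\Ga$, and regard $\nu$ and the curvature $\ka$ also as functions of arc length. Orientation and sign are determined by
\[
  \ga'=i\nu,\qquad \nu'=\ka\ga',
\]
so that $\ka=1$ for the unit disc. We write $d(z)$ for the distance from $z$ to $\Ga$. For small $\de>0$, every point of $\Om_\de=\{z\in\Om:d(z)\le\de\}$ has a unique nearest point $p(z)\in\Ga$.

Given a symmetric function $g\in\cC^3(\Om\times\Om)$, the Hamiltonian $\ham$ is formed with
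\[
  G(w,z)=-\frac1{2\pi}\log|w-z|-g(w,z),\qquad h(z)=g(z,z),
\]
and we put $\rho=e^{-2\pi h}$. The hypothesis of \cite{bdg} is the following.

\begin{Ass}\label{ass}
{\rm(i)} The function $\rho$ has an extension in $\cC^3(\Om\cup\Ga)$ such that
\[
  \rho=0,\qquad \nabla\rho=-2\nu,\qquad \rho''=-2\ka\cdot\mathrm{id}\qquad\text{on }\Ga.
\]
{\rm(ii)} For each $\eps>0$ the estimates
\begin{gather*}
  |\nabla_1G(w,z)|+|\nabla_1^2G(w,z)|=O(d(z)),\\
  \nabla_2\nabla_1G(w,z)=O(1)\,\nu(p(z))^T+O(d(z))
\end{gather*}
hold as $d(z)\to0$, uniformly for $w\in\Om$ and $z\in\Om_\de$ with $|w-z|\ge\eps$.
\end{Ass}

Let $\cH^1$ be the set of pairs $(T,z)$ with $T>0$ and $z\in H^1(\R/T\Z,\C^N)$. Differentiability of maps into $\cH^1$ refers to the chart
\[
  (T,z)\mapsto\big(T,z(T\cdot/2\pi)\big)\in\R\times H^1(\R/2\pi\Z,\C^N).
\]

\begin{Thm}[Bartsch, Dai, Gebhard {\cite[Theorem 2.2]{bdg}}]\label{thm:main}
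Under Assumption~\ref{ass} there are $\bar r>0$ and solutions $z^{(r)}$ of \eqref{eq:HS}, $0<r<\bar r$, with minimal period $T_r=2\pi rL$, such that $r\mapsto(T_r,z^{(r)})\in\cH^1$ is of class $\cC^1$ and the following statements hold.

\noindent(1) $z_k^{(r)}(t)=z_1^{(r)}\big(t+(k-1)T_r/N\big)$ for $k=1,\dots,N$.

\noindent(2) As $r\to0$, the function $v^{(r)}(t)=z_1^{(r)}(2\pi rt)$ satisfies
\[
  v^{(r)}=\ga-r\nu+o(r),\qquad \dot v^{(r)}=(1-r\ka)i\nu+o(r)
\]
uniformly on $\R$. The first expansion also holds in $H^1(\R/L\Z,\C)$.

\noindent(3) $d(v^{(r)})=r+\frac12\ka r^2+o(r^2)$ as $r\to0$, uniformly on $\R$.
\end{Thm}

\begin{Rem}\rm
a) Assumption~\ref{ass} is satisfied by the Dirichlet Green function of a bounded simply connected domain of class $\cC^{3,\alpha}$; see \cite[Proposition 2.5]{bdg}.

b) It is noted in \cite[Remark 2.3]{bdg} that $\cC^2$ regularity of $\Ga$, $g$ and $\rho$ should suffice, by approximation. The proof below gives this directly; see Remark~\ref{rem:C2}.
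\end{Rem}

\section{Preliminaries}\label{sec:prelim}

\subsection{The harmonic radius as a coordinate}

The map $(s,d)\mapsto\ga(s)-d\nu(s)$ is a $\cC^2$ diffeomorphism from $\R/L\Z\times[0,\de]$ onto $\Om_\de\cup\Ga$. Its partial derivatives are $(1-\ka d)i\nu$ and $-\nu$. Considered as a function of $z$, the coordinate $s$ therefore has the gradient
\begin{equation}\label{eq:grad-s}
  \nabla s=\frac{i\nu}{1-\ka d}.
\end{equation}
Put $\eta=\rho/2$. Taylor's formula and Assumption~\ref{ass}(i) give, uniformly in $s$,
\begin{equation}\label{eq:taylor}
  \eta=d-\tfrac12\ka d^2+o(d^2),\qquad \nabla\eta=-(1-\ka d)\nu+o(d).
\end{equation}
In particular $\pa\eta/\pa d=1$ on $\Ga$, so $(s,\eta)$ are $\cC^2$ coordinates on a thinner collar of $\Ga$. Let $Z:\R\times[0,\eta_0]\to\Om\cup\Ga$ be the inverse coordinate map, which is $L$-periodic in $s$. Since $Z$ is $\cC^2$ and $Z(s,0)=\ga(s)$, we have
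\begin{equation}\label{eq:Z}
  Z(s,\eta)=\ga(s)+O(\eta),\qquad \pa_sZ(s,\eta)=i\nu(s)+O(\eta).
\end{equation}

The Poisson bracket of the two coordinates,
\[
  J=\langle\nabla s,-i\nabla\eta\rangle=-\langle\nabla\eta,-i\nabla s\rangle,
\]
is a $\cC^1$ function of $(s,\eta)\in\R\times[0,\eta_0]$; here $\langle\cdot,\cdot\rangle$ is the scalar product of $\R^2$. The factors $1-\ka d$ in \eqref{eq:grad-s} and \eqref{eq:taylor} cancel, so that $J=1+o(\eta)$. Consequently
\begin{equation}\label{eq:J}
  J(s,0)=1,\qquad \nabla J(s,0)=0\qquad\text{for all }s.
\end{equation}

\subsection{The scaled system}

In this subsection $s$, $\eta$ and $y$ are vectors in $\R^N$, and $s_{N+1}:=s_1+L$. In the new coordinates $2\pi\ham$ becomes
\[
  K(s,\eta)=\sum_{k=1}^N\log(2\eta_k)+W(s,\eta),\qquad
  W(s,\eta)=2\pi\sum_{j\ne k}G\big(Z(s_j,\eta_j),Z(s_k,\eta_k)\big).
\]
We shall take $\eta=ry$, with $x=(s,y)$ in the open convex set
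\[
  U=\Big\{(s,y)\in\R^{2N}:\ s_{k+1}-s_k>\frac L{2N},\ \ \frac12<y_k<2\ \text{ for }k=1,\dots,N\Big\}.
\]
On $U$ the numbers $s_k$ are at least $L/2N$ apart modulo $L$. By \eqref{eq:Z} there are $\eps,r_0>0$ such that the $N$ points $Z(s_k,ry_k)$ are at least $\eps$ apart whenever $x\in U$ and $0<r<r_0$.

Now substitute
\begin{equation}\label{eq:subst}
  z_k(2\pi rt)=Z\big(s_k(t),ry_k(t)\big).
\end{equation}
By the chain rule $2\pi\nabla_{z_k}\ham=\pa_{s_k}K\,\nabla s+\pa_{\eta_k}K\,\nabla\eta$, where $\nabla s$ and $\nabla\eta$ are the gradients of the coordinate functions at $z_k$. Thus \eqref{eq:HS} is equivalent to $\dot s_k=rJ\,\pa_{\eta_k}K$, $\dot y_k=-J\,\pa_{s_k}K$, that is, to
\begin{equation}\label{eq:HSr}
  \begin{aligned}
  \dot s_k&=J(s_k,ry_k)\Big(\frac1{y_k}+r\,\pa_{\eta_k}W(s,ry)\Big),\\
  \dot y_k&=-J(s_k,ry_k)\,\pa_{s_k}W(s,ry).
  \end{aligned}\tag{$\mathrm{HS}_r$}
\end{equation}
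For all $r\le0$ we define \eqref{eq:HSr} to be the system
\begin{equation}\label{eq:HS0}
  \dot s_k=\frac1{y_k},\qquad \dot y_k=0. \tag{$\mathrm{HS}_0$}
\end{equation}

\begin{Lem}\label{lem:W}
As $r\to0^+$, uniformly for $(s,y)\in U$, the derivatives of $W$ at the point $(s,ry)$ satisfy
\[
  \nabla W=O(r),\qquad \nabla\pa_{s_k}W=O(r),\qquad \nabla^2W=O(1).
\]
\end{Lem}

\begin{proof}
Consider one summand $\Phi(a,b)=G(Z(a),Z(b))$, where $a=(s_j,\eta_j)$ and $b=(s_k,\eta_k)$. The points $w=Z(a)$ and $z=Z(b)$ are at least $\eps$ apart and lie within $O(r)$ of $\Ga$. The first and second derivatives of $Z$ are bounded, so the first estimate in Assumption~\ref{ass}(ii) shows that $\nabla_a\Phi$ and $\nabla_a^2\Phi$ are $O(r)$. By the second estimate, the matrix
\[
  \nabla_b\nabla_a\Phi=DZ(a)^T\,\nabla_2\nabla_1G(w,z)\,DZ(b)
\]
is bounded. Its column $\pa_{s_k}\nabla_a\Phi$ is $O(r)$, because $\nu(p(z))^T\pa_sZ(b)=O(r)$ by \eqref{eq:Z}. As $G$ is symmetric, the same bounds hold with $a$ and $b$ interchanged.
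\end{proof}

\begin{Prop}\label{prop:C1}
The right-hand side of \eqref{eq:HSr} is a $\cC^1$ function of $(r,x)\in(-\infty,r_0)\times U$.
\end{Prop}

\begin{proof}
For $r>0$ the three functions
\[
  J(s_k,ry_k)-1,\qquad r\,\pa_{\eta_k}W(s,ry),\qquad \pa_{s_k}W(s,ry)
\]
are $\cC^1$ in $(r,s,y)$. As $r\to0^+$ they tend to zero uniformly on $U$, and so do all their first derivatives. This follows from \eqref{eq:J} and Lemma~\ref{lem:W}, since the map $(r,s,y)\mapsto(s,ry)$ has bounded derivative. Hence their extensions by zero to $r\le0$ are $\cC^1$, and these extensions turn \eqref{eq:HSr} into \eqref{eq:HS0}.
\end{proof}

For $r>0$ the energy $E_r(s,y)=K(s,ry)$ is a first integral of \eqref{eq:HSr}. We decrease $r_0$ so that, for $0<r<r_0$ and everywhere on $U$,
\begin{equation}\label{eq:mono}
  \pa_{y_k}E_r=\frac1{y_k}+r\,\pa_{\eta_k}W>0,\qquad \dot s_k=J\,\pa_{y_k}E_r>0.
\end{equation}

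\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The cyclic relabelling of the vortices is represented by the bijection
\[
  \si:U\to U,\qquad \si(s,y)=(s_2,\dots,s_N,s_1+L;\ y_2,\dots,y_N,y_1).
\]
It preserves $E_r$ and takes solutions of \eqref{eq:HSr} to solutions. Let $x^0$ be the solution of \eqref{eq:HS0} given by
\[
  s_k(t)=t+(k-1)L/N,\qquad y_k(t)=1.
\]
It satisfies $x^0(t+L/N)=\si x^0(t)$.

\begin{Prop}\label{prop:cont}
There are $\bar r\in(0,r_0)$ and solutions $x^{(r)}:\R\to U$ of \eqref{eq:HSr}, $|r|<\bar r$, which are $\cC^1$ in $(r,t)$, coincide with $x^0$ for $r\le0$, and satisfy
\begin{equation}\label{eq:chor}
  x^{(r)}(t+L/N)=\si x^{(r)}(t).
\end{equation}
\end{Prop}

\begin{proof}
Let $P_r$ be the time-$L/N$ map of \eqref{eq:HSr}. By Proposition~\ref{prop:C1}, $P_r(x)$ is defined and $\cC^1$ for $(r,x)$ near $(0,x^0(0))$. Let $F(r,x)\in\R^{2N}$ be the vector $P_r(x)-\si x$ with its last component replaced by $s_1$. For $r\le0$ we have explicitly
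\[
  F(r,x)=\bigg(\Big(s_k+\frac L{Ny_k}-s_{k+1}\Big)_{k=1}^N,\ \big(y_k-y_{k+1}\big)_{k=1}^{N-1},\ s_1\bigg),
\]
which vanishes at $x=x^0(0)$. A vector $(\alpha,\beta)$ lies in the kernel of $D_xF(0,x^0(0))$ if and only if
\[
  \alpha_k-\alpha_{k+1}=\frac LN\beta_k\quad(k=1,\dots,N),\qquad \beta_1=\dots=\beta_N,\qquad \alpha_1=0,
\]
where $\alpha_{N+1}=\alpha_1$. Adding the first $N$ equations gives $\beta=0$, and then $\alpha=0$. The implicit function theorem thus provides a $\cC^1$ curve $x_r$, $|r|<\bar r$, with $F(r,x_r)=0$. By local uniqueness, $x_r=x^0(0)$ for $r\le0$.

Let $r>0$. The points $P_r(x_r)$ and $\si x_r$ of $U$ agree in all coordinates except possibly $y_N$, and both have energy $E_r(x_r)$. By \eqref{eq:mono} the energy is strictly increasing in $y_N$, so $P_r(x_r)=\si x_r$.

It follows that the solution $x^{(r)}$ with initial value $x_r$ is continued from $[0,L/N]$ to all of $\R$ by \eqref{eq:chor}. It is $\cC^1$ in $(r,t)$ because the flow is.
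\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0<r<\bar r$ write $x^{(r)}=(s,y)$ and define $z^{(r)}$ by \eqref{eq:subst}. This is a solution of \eqref{eq:HS}. Iterating \eqref{eq:chor} gives
\[
  (s_k,y_k)(t)=(s_1,y_1)\big(t+(k-1)L/N\big),\qquad (s_1,y_1)(t+L)=\big(s_1(t)+L,\,y_1(t)\big).
\]
Hence $z^{(r)}$ is $T_r$-periodic and satisfies (1). Since $s_1$ is strictly increasing by \eqref{eq:mono}, the curve $v^{(r)}=Z(s_1,ry_1)$ is injective on $[0,L)$. So the period $T_r$ is minimal.

The function $V(r,t)=z^{(r)}(2\pi rt)$ is $\cC^1$ on $(0,\bar r)\times\R/L\Z$, and therefore so is $\pa_tV=-2\pi ri\nabla\ham(V)$. Thus $r\mapsto V(r,\cdot)$ is a $\cC^1$ map into $\cC^1(\R/L\Z,\C^N)$. As $z^{(r)}(T_rt/2\pi)=V(r,Lt/2\pi)$, the map $r\mapsto(T_r,z^{(r)})\in\cH^1$ is $\cC^1$.

It remains to prove the expansions. The derivative $\pa_rx^{(r)}(t)$ is continuous, and it vanishes at $r=0$ because $x^{(r)}=x^0$ for $r\le0$. Hence
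\begin{equation}\label{eq:first-order}
  s_1(t)=t+o(r),\qquad y_1(t)=1+o(r)
\end{equation}
uniformly on $[0,L]$, and by periodicity on $\R$. With $d=d(v^{(r)})=O(r)$, the first formula in \eqref{eq:taylor} now reads
\[
  d-\tfrac12\ka(s_1)d^2=ry_1+o(r^2)=r+o(r^2).
\]
This gives first $d=r+O(r^2)$ and then (3). It also follows that
\[
  v^{(r)}=\ga(s_1)-d\,\nu(s_1)=\ga(t)-r\nu(t)+o(r)
\]
uniformly. Finally, \eqref{eq:HS} says that
\[
  \dot v^{(r)}=-\frac{i\nabla\eta(v^{(r)})}{y_1}-4\pi ri\sum_{k=2}^N\nabla_1G\big(v^{(r)},Z(s_k,ry_k)\big).
\]
The last term is $O(r^2)$ by Assumption~\ref{ass}(ii). So \eqref{eq:taylor} and \eqref{eq:first-order} yield, uniformly in $t$,
\[
  \dot v^{(r)}=\frac{1-\ka(s_1)d}{y_1}\,i\nu(s_1)+o(r)=\big(1-r\ka(t)\big)i\nu(t)+o(r).
\]
Since $(1-r\ka)i\nu$ is the derivative of $\ga-r\nu$, we conclude that $v^{(r)}=\ga-r\nu+o(r)$ in $\cC^1$, and hence in $H^1$. This proves (2).
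\end{proof}

\begin{Rem}\label{rem:C2}\rm
The theorem remains true if $\Ga$, $g$ and the extension of $\rho$ are only of class $\cC^2$. Indeed, no third derivatives of $g$ or $\rho$ were used, and $\Ga\in\cC^3$ served only to make the normal coordinates $\cC^2$. For $\Ga\in\cC^2$, define the coordinate $s$ instead by means of the $\cC^2$ map
\[
  \Psi(s,\ell)=\ga(s)+\tfrac i2\big(\ga(s+\ell)-\ga(s-\ell)\big).
\]
Taylor's formula gives
\[
  \Psi=\ga-\ell\nu+o(\ell^2),\qquad \pa_s\Psi=(1-\ka\ell)i\nu+o(\ell),\qquad \pa_\ell\Psi=-\nu+o(\ell).
\]
So $\Psi$ parametrizes a collar of $\Ga$ for small $\ell\ge0$, and $d(\Psi)=\ell+o(\ell^2)$. The identity $z=\ga(s)-d\nu(s)$ acquires an error $o(d^2)$, and \eqref{eq:grad-s} acquires an error $o(d)$. Formulas \eqref{eq:taylor}--\eqref{eq:J} are unchanged, and the rest of the proof goes through as written.
\end{Rem}

\end{document}
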